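\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}_H}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bv}{{\bf v}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Syzygy bundles of Ulrich bundles on Del Pezzo surfaces]{Stability of syzygy bundles of Ulrich bundles and birationality of their moduli spaces on Del Pezzo surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

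\begin{abstract}
Let $\cE$ be a stable Ulrich bundle on an anticanonically embedded Del Pezzo surface of degree $3\leq d\leq 8$. Bangere, Mukherjee and Raychaudhury proved that the syzygy bundle of $\cE$, and for $d\geq 4$ each iterated syzygy bundle, is simple and slope--semistable. They also proved that the corresponding moduli spaces of slope--stable bundles, when non--empty, are birational to that of $\cE$. We give a short proof of their theorem, based on one count of sections on an elliptic curve. The proof gives more: the syzygy bundles are slope--stable, so the moduli spaces are never empty, and the birational maps are open immersions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\mathbb{P}^d$ be a Del Pezzo surface of degree $3\leq d\leq 8$, that is, the blow--up of $\mathbb{P}^2$ at $9-d$ points in general position, embedded by $H:=-K_X$. A vector bundle $\cE$ on $X$ is {\it Ulrich} if $\cE(-1)$ and $\cE(-2)$ have no cohomology. The {\it syzygy bundle} $M_{\cF}$ of a globally generated vector bundle $\cF$ is defined by the evaluation sequence
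\begin{equation}\label{eval}
0\to M_{\cF}\to H^0(\cF)\otimes\cO_X\to\cF\to 0.
\end{equation}
The {\it iterated syzygy bundles} are $\cS_{-1}(\cF):=\cF$ and $\cS_p(\cF):=M_{\cS_{p-1}(\cF)}(1)$ for $p\geq 0$. Here $\cS_p(\cF)$ is said to {\it exist} if all of its predecessors exist and are globally generated.

\smallskip

\noindent{\bf Background.} Write $\fM(\bv)$ for the moduli space of slope--stable vector bundles on $X$ with rank and Chern classes $\bv$. Let $\cE$ be a stable Ulrich bundle, and take $p=0$ if $d=3$ and any $p\geq 0$ if $d\geq 4$. Bangere, Mukherjee and Raychaudhury showed in \cite[Theorem 1.1]{BMR} that $\cS_p(\cE)$ is simple and slope--semistable. They showed further that $\cS_p$ induces a birational map between the smooth irreducible spaces $\fM(\bv(\cE))$ and $\fM(\bv(\cS_p(\cE)))$ provided that the second one is non--empty, and that it is non--empty for $d=3$.

Their proof takes irreducibility from Walter \cite{Wal} and then has four parts. The existence of $\cS_p(\cE)$ comes from Castelnuovo--Mumford regularity and Butler's theorem on multiplication maps \cite[Theorem 2.1]{But}. Semistability comes from Butler's theorem on syzygy bundles \cite[Theorem 1.2]{But}. Birationality comes from a comparison of Ext groups and an \'etale map to a moduli space of simple prioritary sheaves. Non--emptiness for $d=3$ uses the classification of Casanellas and Hartshorne \cite{CH} and an inductive deformation of direct sums of bundles attached to twisted cubics.

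Several related results have appeared since. Fantechi and Mir\'o-Roig \cite{FM} give general conditions under which the syzygy construction is an open embedding into a moduli space of simple sheaves. Rekuski \cite{Rek} uses Bridgeland stability to prove slope--stability of syzygy bundles on Del Pezzo surfaces, under a numerical hypothesis that Ulrich bundles do not satisfy. Mondal \cite{Mon2} proves slope--stability on any surface after a sufficiently large twist. For other work on syzygy bundles of Ulrich bundles and their twists, see \cite{Mir} and \cite{Mon1}.

\smallskip

\noindent{\bf Objective.} Our aim is to replace the four parts above by one elementary argument. We study the kernel of the evaluation map {\it before} knowing that this map is surjective. Riemann--Roch on an anticanonical curve gives two inequalities for a subsheaf of maximal slope, and adding them forces both to be equalities. Stability of the kernel and global generation follow together. Non--emptiness is then automatic, and birationality holds because $\cF\mapsto M_{\cF}^*$ is its own inverse.

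We use no result of \cite{BMR}, \cite{But} or \cite{CH}. Apart from the foundations of stability and moduli, the only result we quote is Walter's theorem. As in \cite{BMR}, it supplies the irreducibility of the moduli spaces.

Two ideas are borrowed. Attaching to a subsheaf of $M_{\cF}$ a space of sections, and the subsheaf of $\cF$ that they generate, goes back to Butler's work on curves \cite{But}; a count on curves close to ours appears in \cite[Lemma 4.1]{Mon2}. The recovery of $\cF$ from $M_{\cF}^*$ is in \cite[Proposition 2.2]{BMR}, which builds on \cite{Cam}, and also in \cite{FM}. For exceptional bundles, the same operations of mutating, dualizing and twisting are studied in \cite[Section 2.3]{PR}.

\smallskip

\noindent{\bf Main results.} The first theorem contains both parts of \cite[Theorem 1.1]{BMR}.

\begin{theorem}\label{main}
Let $\cE$ be a stable Ulrich bundle on $X$. Let $p=0$ if $d=3$, and let $p\geq 0$ be arbitrary if $d\geq 4$.
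\begin{itemize}
\item[(1)] The bundle $\cS_p(\cE)$ exists and is slope--stable. In particular, it is simple and slope--semistable.
\item[(2)] The spaces $\fM(\bv(\cE))$ and $\fM(\bv(\cS_p(\cE)))$ are non--empty, smooth and irreducible.
\item[(3)] The rule $\cF\mapsto\cS_p(\cF)$ defines an open immersion $\fM(\bv(\cE))\hookrightarrow\fM(\bv(\cS_p(\cE)))$. In particular, the two spaces are birational, and a general member of the second is $\cS_p(\cF)$ for some member $\cF$ of the first.
\end{itemize}
For $p=0$, the same statements hold with $M_{\cE}$ and $M_{\cF}$ in place of $\cS_0(\cE)$ and $\cS_0(\cF)$.
\end{theorem}

Part (1) answers \cite[Question 4.11]{BMR} for these polarized surfaces. We obtain Theorem \ref{main} by iterating the next statement, in which Ulrich bundles play no role.

\begin{theorem}\label{step}
Let $\cF$ be a slope--stable vector bundle on $X$ of slope $\mu$ such that
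\begin{equation}\label{hyp}
\chi(\cF(-1))=0\qquad\text{and}\qquad \frac{d}{d-1}<\mu\leq d.
\end{equation}
Then $\cF$ is globally generated and $M_{\cF}$ is slope--stable. Taking syzygy bundles defines an open immersion $\fM(\bv(\cF))\hookrightarrow\fM(\bv(M_{\cF}))$, which is an isomorphism if $\mu<d$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\geq 4$ and let $\cE$ be a stable Ulrich bundle on $X$. The spaces $\fM(\bv(\cS_p(\cE)))$ for $p\geq 0$ are all isomorphic to one another. They are rational if $\fM(\bv(\cE))$ is rational.
\end{corollary}

\smallskip

\noindent{\bf Organization.} Section \ref{2} describes the involution $\cF\mapsto M_{\cF}^*$. Section \ref{3} contains the main argument and its iteration. In Section \ref{4} we pass to moduli spaces and deduce the statements above.

\smallskip

\noindent{\bf Notation and conventions.} The ground field is $\mathbb{C}$. We put $\bv(\cF):=(\rk\cF,c_1(\cF),c_2(\cF))$, $\deg\cF:=c_1(\cF)\cdot H$ and $\mu(\cF):=\deg\cF/\rk\cF$, so that $\mu(\cF(1))=\mu(\cF)+d$. The word {\it stable} on its own means Gieseker stable, and stable or slope--stable sheaves are non--zero and torsion--free.

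We use the following standard facts freely (see \cite[Chapter 1]{HL}). Slope--stable bundles are simple, and their duals and twists are slope--stable. A slope--semistable sheaf of negative slope has no non--zero sections. The slopes of the non--zero subsheaves of a non--zero torsion--free sheaf attain a maximum. On a smooth surface, a subsheaf of a vector bundle with torsion--free quotient is locally free.

Recall that $H^1(\cO_X)=H^2(\cO_X)=0$, and that Serre duality for a vector bundle $\cF$ reads
\begin{equation}\label{serre}
H^i(\cF^*)\cong H^{2-i}(\cF(-1))^*.
\end{equation}
We fix a smooth curve $C\in|H|$, which is elliptic by adjunction. The restriction sequence $0\to\cF(-1)\to\cF\to\cF|_C\to 0$ and Riemann--Roch on $C$ give
\begin{equation}\label{chi}
\chi(\cF)=\chi(\cF(-1))+\deg\cF.
\end{equation}

\section{The symmetry between \texorpdfstring{$\cF$ and $M_{\cF}^*$}{a bundle and its dual syzygy bundle}}\label{2}

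We begin with a class of bundles on which the syzygy construction can be reversed.

\begin{definition}\label{good}
A vector bundle $\cF$ on $X$ is {\it reversible} if
\begin{itemize}
\item[(a)] $\cF$ has no higher cohomology and $\cF^*$ has no cohomology,
\item[(b)] $\cF$ is globally generated, and
\item[(c)] $\cF$ and $M_{\cF}$ are slope--stable.
\end{itemize}
\end{definition}

\begin{lemma}\label{invol}
If $\cF$ is reversible, then $D\cF:=M_{\cF}^*$ is reversible and $DD\cF\cong\cF$.
\end{lemma}

\begin{proof}
The evaluation map in \eqref{eval} induces an isomorphism on every cohomology group, so $(D\cF)^*=M_{\cF}$ has no cohomology. Now consider the dual sequence
$$0\to\cF^*\to H^0(\cF)^*\otimes\cO_X\to D\cF\to 0.$$
Since $\cF^*$ has no cohomology, $H^0(\cF)^*\to H^0(D\cF)$ is an isomorphism and $D\cF$ has no higher cohomology. Thus this is the evaluation sequence of $D\cF$. Hence $D\cF$ is globally generated and $M_{D\cF}\cong\cF^*$. Both $D\cF$ and $M_{D\cF}$ are duals of slope--stable bundles.
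\end{proof}

\section{Slope--stability of syzygy bundles and of their iterates}\label{3}

\subsection{Restriction to the elliptic curve}
In this subsection and the next, $\cF$ is a slope--stable vector bundle of slope $\mu$ satisfying \eqref{hyp}. Put $V:=H^0(\cF)$, and let $M$ and $T$ be the kernel and the cokernel of the evaluation map:
\begin{equation}\label{four}
0\to M\to V\otimes\cO_X\to\cF\to T\to 0.
\end{equation}

\begin{lemma}\label{vanish}
The bundles $\cF(-1)$ and $\cF^*$ have no cohomology. Moreover, $V\to H^0(\cF|_C)$ is an isomorphism, $\chi(\cF)=\deg\cF$, and $\dim V=\deg\cF+h^1(\cF)$.
\end{lemma}

\begin{proof}
The only slope--stable bundle of slope $\leq 0$ with a non--zero section is $\cO_X$, and $\chi(\cO_X)=1$. Hence $H^0(\cF(-1))=0$. Since $\mu>0$, we also have $H^2(\cF(-1))\cong H^0(\cF^*)^*=0$. As $\chi(\cF(-1))=0$, the bundle $\cF(-1)$ has no cohomology, and by \eqref{serre} neither does $\cF^*$. The restriction sequence now gives $V\cong H^0(\cF|_C)$ and $H^2(\cF)=0$. The two formulae follow from \eqref{chi}.
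\end{proof}

\begin{lemma}\label{count}
Let $B\subseteq M$ be a subsheaf such that $(V\otimes\cO_X)/B$ is torsion--free. Then $B$ is locally free and $h^0(B^*|_C)=-\deg B$.
\end{lemma}

\begin{proof}
Because the quotient is torsion--free, $B$ is locally free and $B|_C\to V\otimes\cO_C$ is injective. The composite $B|_C\to V\otimes\cO_C\to\cF|_C$ is zero. So $H^0(B|_C)$ lies in the kernel of $V\to H^0(\cF|_C)$, which is zero by Lemma \ref{vanish}. As $C$ is elliptic, Serre duality gives $H^1(B^*|_C)=0$, and Riemann--Roch gives $h^0(B^*|_C)=-\deg B$.
\end{proof}

\subsection{Stability and global generation}
The following proposition is the main step.

\begin{proposition}\label{key}
A slope--stable vector bundle $\cF$ satisfying \eqref{hyp} is reversible. Moreover, $\chi(M_{\cF})=0$ and $\mu(M_{\cF})=-\mu/(\mu-1)$.
\end{proposition}

\begin{proof}
Put $\nu:=\mu/(\mu-1)$. Then $1/\mu+1/\nu=1$, and $1<\nu<d$ by \eqref{hyp}.

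\smallskip

\noindent{\it Step 1: a subsheaf of maximal slope.} The image of the evaluation map is a subsheaf of $\cF$. Its rank is at most $\rk\cF$, so by stability its degree is at most $\deg\cF$. Together with Lemma \ref{vanish}, this gives
$$-\deg M\leq\deg\cF,\qquad \rk M\geq\deg\cF-\rk\cF=\frac{\deg\cF}{\nu}>0.$$
Thus $M\neq 0$ and $\mu(M)\geq-\nu$. Among the non--zero subsheaves of $M$ of maximal slope, choose one of least rank, and let $G$ be its saturation in $M$. Then $G$ is slope--stable and
\begin{equation}\label{slopes}
\mu(G)\geq\mu(M)\geq-\nu.
\end{equation}
Let $W\subseteq V$ be the smallest subspace with $G\subseteq W\otimes\cO_X$, and put $w:=\dim W>0$. Let $N$ be the kernel and $I\subseteq\cF$ the image of $W\otimes\cO_X\to\cF$, so that
$$0\to N\to W\otimes\cO_X\to I\to 0\qquad\text{and}\qquad G\subseteq N\subseteq M.$$
The sheaf $(V\otimes\cO_X)/G$ is an extension of a subsheaf of $\cF$ by $M/G$, and $(V\otimes\cO_X)/N$ is an extension of $(V/W)\otimes\cO_X$ by $I$. Both are torsion--free, so Lemma \ref{count} applies to $G$ and to $N$.

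\smallskip

\noindent{\it Step 2: the count.} By the minimality of $W$, the map $W^*\to H^0(G^*)$ is injective. The bundle $G^*(-1)$ is slope--stable of slope at most $\nu-d<0$, so
\begin{equation}\label{nosec}
H^0(G^*(-1))=0.
\end{equation}
Hence $H^0(G^*)\to H^0(G^*|_C)$ is injective as well. The resulting injection factors as
$$W^*\to H^0(N^*|_C)\to H^0(G^*|_C),$$
so both of these spaces of sections have dimension at least $w$. By Lemma \ref{count}, \eqref{slopes} and the stability of $\cF$, we get
\begin{equation}\label{two}
w\leq-\deg G\leq\nu\rk G,\qquad w\leq-\deg N=\deg I\leq\mu\rk I.
\end{equation}
Consequently
$$w=\frac{w}{\nu}+\frac{w}{\mu}\leq\rk G+\rk I\leq\rk N+\rk I=w,$$
and every inequality in \eqref{two} is an equality.

\smallskip

\noindent{\it Step 3: the consequences of equality.} The subsheaf $I\subseteq\cF$ is non--zero of slope $\mu$. By stability it has the same rank as $\cF$, and so $w=\deg I=\deg\cF$. Thus $\cF/I$ has rank and degree zero, and therefore finite length, because $H$ is ample. Its quotient $T$ also has finite length, so
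$$\deg M=-\deg\cF=-w=\deg G.$$
We also have $\mu(G)=-\nu$, so $\mu(M)=\mu(G)=-\nu$ by \eqref{slopes}. It follows that $\rk M=\rk G$. As $G$ is saturated, $M=G$. In particular, $M$ is a slope--stable vector bundle of slope $-\nu$.

Finally, $H^0(M)=0$ by the definition of $M$, and $H^2(M)=0$ by \eqref{serre} and \eqref{nosec}. From \eqref{four} and Lemma \ref{vanish} we obtain
$$0\geq\chi(M)=\dim V-\chi(\cF)+\operatorname{length}(T)=h^1(\cF)+\operatorname{length}(T).$$
Hence $T=0$, $H^1(\cF)=0$ and $\chi(M)=0$. So $\cF$ is globally generated with $M_{\cF}=M$. The remaining vanishings in Definition \ref{good} were shown in the proof of Lemma \ref{vanish}.
\end{proof}

\subsection{Iterated syzygy bundles of Ulrich bundles}
The next lemma starts the iteration. Its stability assertion is a special case of \cite[Theorem 2.9]{CH}; we include the short proof.

\begin{lemma}\label{ulrich}
A stable Ulrich bundle $\cE$ on $X$ is slope--stable of slope $d$. In particular, it satisfies \eqref{hyp}.
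\end{lemma}

\begin{proof}
Formula \eqref{chi} for $\cE(-1)$ gives $\deg\cE(-1)=0$, that is, $\mu(\cE)=d$. Being stable, $\cE$ is slope--semistable. If it is not slope--stable, it has a saturated subsheaf $A$ of slope $d$ with $0<\rk A<\rk\cE$. The quotient $Q:=\cE/A$ is slope--semistable of slope $d$, so $H^1(A(-2))\cong H^0(Q(-2))=0$. Thus $\chi(A(-2))\geq 0=\chi(\cE(-2))$. The reduced Hilbert polynomials of $A$ and $\cE$ differ by a constant, because their slopes agree. So that of $A$ is at least that of $\cE$, which contradicts stability.
\end{proof}

\begin{corollary}\label{iterate}
Let $d\geq 4$ and let $\cE$ be a stable Ulrich bundle on $X$. For every $p\geq-1$, the bundle $\cS_p(\cE)$ exists, is slope--stable and satisfies \eqref{hyp}. Its slope is less than $d$ if $p\geq 0$.
\end{corollary}

\begin{proof}
Let $\cF$ be a slope--stable bundle with $\chi(\cF(-1))=0$ and slope $\mu\in[2,d]$. It satisfies \eqref{hyp}, since $d/(d-1)<2$. By Proposition \ref{key}, the bundle $\cS_0(\cF)=M_{\cF}(1)$ exists, is slope--stable, and has $\chi(\cS_0(\cF)(-1))=0$. Its slope $d-\mu/(\mu-1)$ lies in $[d-2,d)\subseteq[2,d)$. So $\cS_0(\cF)$ satisfies the assumptions made on $\cF$. The statement follows by induction, starting from Lemma \ref{ulrich}.
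\end{proof}

\section{Consequences for the moduli spaces}\label{4}

\subsection{Smoothness and irreducibility}\label{41}
Slope--stability is an open condition in flat families \cite{Mar}, and $\fM(\bv)$ is an open subscheme of the projective moduli scheme of Gieseker semistable sheaves. That scheme universally corepresents its moduli functor \cite[Theorem 4.3.4]{HL}. Hence every open subscheme of $\fM(\bv)$ is a coarse moduli space for the bundles that it parametrizes.

The space $\fM(\bv)$ is smooth at $\cF$ if $\operatorname{Ext}^2(\cF,\cF)=0$ \cite[Corollary 4.5.2]{HL}. This always holds on $X$, since $\operatorname{Ext}^2(\cF,\cF)\cong\operatorname{Hom}(\cF,\cF(-1))^*=0$ by stability. For irreducibility we quote the following.

\begin{theorem}[Walter, {\cite[Theorem 1]{Wal}}]\label{walter}
Let $Y$ be a smooth projective birationally ruled surface with fibre class $f$, and let $A$ be an ample divisor with $A\cdot(K_Y+f)<0$. The moduli space of Gieseker $A$--semistable torsion--free sheaves on $Y$ with given rank $r\geq 2$ and given Chern classes is irreducible if it is non--empty.
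\end{theorem}

The lines through one of the blown--up points give a ruling of $X$ with $H\cdot f=2$, so that $H\cdot(K_X+f)=2-d<0$. In rank one, $\fM(\bv)$ has at most one point, because a line bundle on $X$ is determined by its first Chern class. Therefore {\it every non--empty $\fM(\bv)$ is smooth and irreducible.}

\subsection{The involution in families}
Let $\fU(\bv)\subseteq\fM(\bv)$ be the locus of reversible bundles.

\begin{lemma}\label{family}
The locus $\fU(\bv)$ is open. If $\cF$ is reversible, then $D$ induces an isomorphism $\fU(\bv(\cF))\cong\fU(\bv(D\cF))$.
\end{lemma}

\begin{proof}
Let $S$ be a scheme of finite type, $q:X\times S\to S$ the projection, and $\mathbb{F}$ a vector bundle on $X\times S$. Condition (a) of Definition \ref{good} on the fibres $\mathbb{F}_s$ is open by semicontinuity. Where it holds, $q_*\mathbb{F}$ is locally free and commutes with base change. Condition (b) then says that $q^*q_*\mathbb{F}\to\mathbb{F}$ is surjective along $X\times\{s\}$, which is open because $q$ is proper. Where (a) and (b) hold, the kernel $\mathbb{M}$ of this map is a vector bundle with fibres $M_{\mathbb{F}_s}$, so (c) is open too.

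On families of reversible bundles, the construction $\mathbb{F}\mapsto\mathbb{M}^*$ commutes with base change. Twisting $\mathbb{F}$ by a line bundle from $S$ twists $\mathbb{M}^*$ by the inverse line bundle. Also, $\bv(D\cF)$ depends only on $\bv(\cF)$, by \eqref{eval} and the equality $h^0(\cF)=\chi(\cF)$. By Lemma \ref{invol} and the coarse moduli property, $D$ therefore induces morphisms in both directions between $\fU(\bv(\cF))$ and $\fU(\bv(D\cF))$, and they are mutually inverse on closed points. Both schemes are reduced and separated, so the morphisms are mutually inverse.
\end{proof}

\subsection{Proofs of the main results}
Note that dualizing, and twisting by $\cO_X(1)$, induce isomorphisms between moduli spaces of slope--stable vector bundles.

\begin{proof}[Proof of Theorem \ref{step}]
The first assertion is part of Proposition \ref{key}. Condition \eqref{hyp} depends only on $\bv(\cF)$, so the same proposition shows that every member of $\fM(\bv(\cF))$ is reversible. Lemma \ref{family} and dualization give the open immersion
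$$\fM(\bv(\cF))=\fU(\bv(\cF))\cong\fU(\bv(M_{\cF}^*))\subseteq\fM(\bv(M_{\cF}^*))\cong\fM(\bv(M_{\cF})).$$
Suppose that $\mu<d$. Then the slope $\mu/(\mu-1)$ of $M_{\cF}^*$ lies strictly between $d/(d-1)$ and $d$, and $\chi(M_{\cF}^*(-1))=\chi(M_{\cF})=0$ by \eqref{serre}. So $M_{\cF}^*$ also satisfies \eqref{hyp}, and the inclusion above is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bundles $\cS_k(\cE)$ with $-1\leq k\leq p-1$ are slope--stable and satisfy \eqref{hyp}. This is Lemma \ref{ulrich} if $d=3$, and Corollary \ref{iterate} if $d\geq 4$. Apply Theorem \ref{step} to each of them and twist by $\cO_X(1)$. This proves (1) and gives open immersions
\begin{equation}\label{chain}
\fM(\bv(\cE))\hookrightarrow\fM(\bv(\cS_0(\cE)))\hookrightarrow\cdots\hookrightarrow\fM(\bv(\cS_p(\cE)))
\end{equation}
whose composite is $\cF\mapsto\cS_p(\cF)$. The first space contains $\cE$, so all of them are non--empty. They are smooth and irreducible by Subsection \ref{41}, which proves (2). A non--empty open subset of an irreducible space is dense, which completes (3). For $p=0$, omitting the twist gives the statements about $M_{\cE}$.
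\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Corollary \ref{iterate}, $\cS_k(\cE)$ has slope less than $d$ for all $k\geq 0$. By Theorem \ref{step}, every arrow of \eqref{chain} after the first is therefore an isomorphism. The first arrow is birational.
\end{proof}

\begin{thebibliography}{Mon2}

\bibitem[BMR]{BMR} P. Bangere, J. Mukherjee and D. Raychaudhury, {\it Koszul property of Ulrich bundles and rationality of moduli spaces of stable bundles on Del Pezzo surfaces}, Manuscripta Math. {\bf 174} (2024), 847--874. Numbering as in arXiv:2202.13631.

\bibitem[But]{But} D. C. Butler, {\it Normal generation of vector bundles over a curve}, J. Differential Geom. {\bf 39} (1994), 1--34.

\bibitem[Cam]{Cam} C. Camere, {\it About the stability of the tangent bundle of $\mathbb{P}^n$ restricted to a surface}, Math. Z. {\bf 271} (2012), 499--507.

\bibitem[CH]{CH} M. Casanellas and R. Hartshorne, {\it Stable Ulrich bundles}, with an appendix by F. Geiss and F.-O. Schreyer, Internat. J. Math. {\bf 23} (2012), 1250083.

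\bibitem[FM]{FM} B. Fantechi and R. M. Mir\'o-Roig, {\it Moduli of generalized syzygy bundles}, arXiv:2306.04317.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Mar]{Mar} M. Maruyama, {\it Openness of a family of torsion free sheaves}, J. Math. Kyoto Univ. {\bf 16} (1976), 627--637.

\bibitem[Mir]{Mir} R. M. Mir\'o-Roig, {\it Stability of syzygy bundles of Ulrich bundles}, arXiv:2604.05740.

\bibitem[Mon1]{Mon1} S. Mondal, {\it Asymptotic stability of syzygy bundles of Ulrich bundles}, arXiv:2606.28861.

\bibitem[Mon2]{Mon2} S. Mondal, {\it Stability of syzygy bundles of Gieseker stable sheaves on surfaces}, arXiv:2612.40463.

\bibitem[PR]{PR} A. Polishchuk and E. Rains, {\it Exceptional pairs on del Pezzo surfaces and spaces of compatible Feigin--Odesskii brackets}, arXiv:2407.19307.

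\bibitem[Rek]{Rek} N. Rekuski, {\it Stability of kernel sheaves on Del Pezzo surfaces}, arXiv:2305.16306.

\bibitem[Wal]{Wal} C. Walter, {\it Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, in Algebraic geometry (Catania, 1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math. {\bf 200}, Dekker, 1998, 201--211; arXiv:alg-geom/9311005.

\end{thebibliography}

\end{document}
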